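\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\oc}{\overline{c}}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Harbourne constants and arrangements of conics]{Harbourne constants, Bogomolov-Miyaoka-Yau type inequalities and arrangements of conics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Harbourne constant of transversal arrangements of smooth conics in the complex projective plane is equal to $-4$.
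The main step is an explicit construction, from torsion points of an elliptic curve, of $k$ conics with $k(k-3)/3$ quadruple points and only $8k/3$ other intersection points.
We transfer these arrangements to sufficiently positive linear systems on any smooth projective surface, including plane curves of every degree $d \ge 2$, and show that the least Harbourne index of $k$ members of such a system tends to $-4$.
Consequently, for each $d\ge 2$ the logarithmic Chern slopes of transversal arrangements of plane curves of degree $d$ have supremum $8/3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}
Harbourne constants were introduced in \cite{BDH} in connection with the bounded negativity problem. They measure how negative the strict transform of a reduced curve can become, per point blown up.

Let $S$ be a smooth complex projective surface. A \emph{transversal arrangement} on $S$ is a set $\cC=\{C_1,\dots,C_k\}$ of $k\ge2$ smooth irreducible curves, any two of which meet transversally. Let $\Sing(\cC)$ be the set of points lying on at least two of the curves, which we assume to be non-empty, and let $r_p$ be the number of curves through $p$. The \emph{Harbourne index} of $\cC$ is
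$$
h(\cC)=\frac{(C_1+\cdots+C_k)^2-\sum_{p\in \Sing(\cC)}r_p^2}{|\Sing(\cC)|}.
$$
The \emph{degree $d$ Harbourne constant} $h(\PP^2;d)$ is the infimum of $h(\cC)$ over all transversal arrangements of plane curves of degree $d$.

For lines, it was deduced in \cite{BDH} from Hirzebruch's inequality \cite{Hir1} that $h(\PP^2;1)\ge -4$. The Wiman arrangement has index $-225/67\approx-3.36$.
For conics, Pokora and Tutaj-Gasi\'nska proved $h(\PP^2;2)\ge -9/2$ (see \cite{PT}). Lower bounds for higher degrees and for other surfaces were obtained in \cite{PRS, LP}.
In the opposite direction, Roulleau found configurations of smooth cubics whose indices approach $-4$ (see \cite{Rou}), and Pokora and Ro\'e found plane curves with transversal intersections whose indices approach $-25/7\approx-3.57$ (see \cite{PR}).
These works leave a gap between the bounds and the examples for conics. The first goal of this paper is to close it.

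\subsection{The Harbourne constant of conic arrangements}
We prove the following.

\begin{thm}[=\,\ref{thm:conics}]
\label{thm:intro-conics}
Every transversal arrangement $\cC$ of conics in $\PP^2$ satisfies $h(\cC)>-4$, and
$$
h(\PP^2;2)=-4.
$$
\end{thm}

The arrangements which approach this value are explicit. Let $N\ge 5$ be an integer prime to $6$. Let $\Lambda_N$ be the set of $X$-coordinates of the non-zero $N$-torsion points on the elliptic curve $Y^2=X^3+1$. It has $k=(N^2-1)/2$ elements.

\begin{thm}[see Theorem \ref{thm:construction} and Example \ref{ex:explicit}]
\label{thm:intro-explicit}
For all but finitely many $\kappa\in\CC$, the $k$ conics
$$
z^2=(4\lambda-\kappa)\,w^2-\frac{3\,(x-\lambda^2w)^2}{\lambda^3+1},\qquad \lambda\in\Lambda_N,
$$
form a transversal arrangement. Its singular points are $2k$ double points, $2k/3$ triple points and $k(k-3)/3$ quadruple points. Its Harbourne index is $-(4k-6)/(k+5)$.
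\end{thm}

By B\'ezout's theorem, $k$ smooth conics have at most $k(k-1)/3$ quadruple points. So Theorem \ref{thm:intro-explicit} also shows that this elementary bound is attained up to a linear term, for infinitely many $k$.

\subsection{Arrangements on arbitrary surfaces}
Our construction is not restricted to the plane. We call a divisor $L$ on $S$ \emph{admissible} if
$$
L\sim 2H+M,\quad \text{where $H$ is very ample and $M$ is either very ample or zero.}
$$
For instance, $dH$ is admissible for all $d\ge 2$. Let $h_k(S,L)$ be the least Harbourne index of a transversal arrangement of $k$ members of $|L|$.

\begin{thm}[=\,\ref{thm:limit}]
\label{thm:intro-limit}
For any smooth complex projective surface $S$ and any admissible divisor $L$ on it,
$$
\lim_{k\to\infty}h_k(S,L)=-4.
$$
In particular, $h(\PP^2;d)\le -4$ for every $d\ge2$.
\end{thm}

Eterovi\'c, Figueroa and Urz\'ua conjectured in \cite{EFU} that the accumulation points of the logarithmic Chern slopes $\oc_1^2/\oc_2$ of complex line arrangements form the interval $[2,5/2]$. The analogous statement fails in every degree $d\ge 2$.

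\begin{cor}[=\,\ref{cor:slopes}]
\label{cor:intro-slopes}
Fix $d\ge2$. Every transversal arrangement of plane curves of degree $d$ has $\oc_1^2/\oc_2<8/3$. Every number in $[2,8/3]$ is the limit of the slopes of a sequence of such arrangements with $k\to\infty$.
\end{cor}

Let us outline the proofs. We exhibit a one-parameter family of parabolas, four of which pass through a general point of $\CC^2$. We show that the parameters of these four parabolas are the $X$-coordinates of four points on $Y^2=X^3+1$, and that any two of these points generate the other two over $\ZZ[\omega]$, where $\omega=e^{2\pi i/3}$. Hence, wherever two parabolas with parameters in $\Lambda_N$ meet, all four parameters lie in $\Lambda_N$. We then pull the parabolas back to $S$ by a rational map, chosen so that the curves stay smooth and transversal. The lower bounds come from the logarithmic Bogomolov-Miyaoka-Yau inequality, together with a separate treatment of arrangements which are close to a pencil.

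\subsection{Relation to the existing works}
\begin{enumerate}
\item Behind our family lies Hirzebruch's arrangement of elliptic curves on an abelian surface, which has only quadruple points (see \cite{Hir2}). Roulleau and Urz\'ua took its quotient by a group of order three and obtained arrangements of plane cubics (see \cite{RU, Rou}). We divide by a reflection group instead, which turns the elliptic curves into smooth rational curves. Quotients of abelian surfaces by reflection groups are studied in \cite{KTY}. Our proof uses only two explicit identities, and does not depend on that theory.

\item Deriving lower bounds from Miyaoka's inequality is the method of \cite{Hir1, PT, PRS, LP}, and Proposition \ref{prop:BMY} is a computation of that standard kind. So is the upper bound in Corollary \ref{cor:intro-slopes}; see \cite{CP} for earlier work on these slopes. The main new point is that the bounds are sharp.

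\item For $d\ge4$ we determine the limit in Theorem \ref{thm:intro-limit}, but not the number $h(\PP^2;d)$ itself: we do not exclude individual arrangements of index below $-4$. We prove nothing new about lines.
\end{enumerate}

\subsection{Plan of the paper}
In Section \ref{sec:prelim} we recall the known results that we need. In Section \ref{sec:parabolas} we study the family of parabolas, and in Section \ref{sec:construction} we use it to construct arrangements on surfaces. Section \ref{sec:BMY} contains the lower bound and the proof of Theorem \ref{thm:intro-limit}. In Section \ref{sec:conics} we prove the optimal inequality for conics and Corollary \ref{cor:intro-slopes}. Two elementary facts are proved in the appendix.

\subsection{Notation}
\begin{itemize}
\item All varieties are defined over $\CC$. Linear equivalence is written $\sim$, the canonical divisor of a surface $S$ is $K_S$, and $e(-)$ is the topological Euler characteristic.
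\item For a transversal arrangement $\cC$, we write $t_r$ for the number of points with $r_p=r$, and
$$
f_0=\sum_{r\ge2}t_r=|\Sing(\cC)|,\qquad f_1=\sum_{r\ge2}r\,t_r.
$$
\item $\omega=e^{2\pi i/3}$ and $\theta=\omega-\omega^2$. So $\theta^2=-3$, $\theta-1=2\omega$ and $\theta+1=-2\omega^2$.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Transversal arrangements}
Let $L$ be a very ample divisor on $S$, and let $\cC$ be a transversal arrangement of $k$ members of $|L|$. Any two of the curves meet in exactly $L^2$ points. Therefore
\begin{equation}
\label{eqn:pairs}
\sum_{p\in\Sing(\cC)}r_p(r_p-1)=k(k-1)L^2,
\end{equation}
and so
\begin{equation}
\label{eqn:index}
h(\cC)=\frac{kL^2-f_1}{f_0}.
\end{equation}

When $S=\PP^2$ and the curves have degree $d$, the logarithmic Chern numbers of $\cC$ are
$\oc_1^2=(dk-3)^2-\sum_p(r_p-2)^2$ and $\oc_2=e(\PP^2\setminus\bigcup C_i)$. By \eqref{eqn:pairs},
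\begin{equation}
\label{eqn:chern}
\oc_1^2=9+d(d-6)k+3f_1-4f_0,\qquad \oc_2=3+d(d-3)k+f_1-f_0 .
\end{equation}
Each curve contains at least $d^2$ singular points, so $f_1-f_0\ge f_1/2\ge d^2k/2$. Hence $\oc_2>0$ for $d\ge2$.

\subsection{Two known inequalities}

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{Miy}}]
\label{thm:Miyaoka}
Let $X$ be a smooth projective surface and let $B$ be a reduced simple normal crossing divisor on $X$. If some positive multiple of $K_X+B$ is linearly equivalent to an effective divisor, then
$$
(K_X+B)^2\le 3\,e(X\setminus B).
$$
\end{thm}

\begin{thm}[{\cite[Theorem 3.3]{BDH}}]
\label{thm:lines}
Every arrangement of $k\ge2$ lines in $\PP^2$ has Harbourne index at least $-4$. Equivalently, it satisfies $f_1\le 4f_0+k$.
\end{thm}

\subsection{The equianharmonic elliptic curve}
Let $\wp$ be the Weierstrass function satisfying
$$
(\wp')^2=4(\wp^3+1),
$$
let $\Omega$ be its period lattice, and let $E=\CC/\Omega$. The map $(X,Y)=(\wp,\wp'/2)$ identifies $E$ with the curve $Y^2=X^3+1$. Since $g_2=0$, we have $\omega\Omega=\Omega$, so that $E$ is a $\ZZ[\omega]$-module. Moreover,
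\begin{equation}
\label{eqn:wp}
\wp(\omega t)=\omega\,\wp(t),\qquad \wp''=6\wp^2,\qquad \wp(t)=t^{-2}+O(t^4).
\end{equation}
Recall that $\wp(a)=\wp(b)$ if and only if $a=\pm b$ in $E$.

\begin{lem}
\label{lem:torsion}
Let $N\ge5$ be prime to $6$, and let $\Lambda_N=\wp(E[N]\setminus\{0\})$. Then we have the following:
\begin{enumerate}
\item $\Lambda_N$ has $k=(N^2-1)/2$ elements, and $\omega\Lambda_N=\Lambda_N$.
\item Every $\lambda\in\Lambda_N$ satisfies $\lambda\ne0$ and $\lambda^3\ne-1$.
\item If $0\ne a\in E[N]$, then $\theta a\ne 0$ and $\wp(\theta a)\ne\wp(a)$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $E[N]$ is a $\ZZ[\omega]$-submodule of order $N^2$ without points of order $2$ or $3$. This gives (i). It also gives (iii), since $\theta^2=-3$ and $\theta\pm1$ are unit multiples of $2$.
If $\wp(a)^3=-1$, then $\wp'(a)=0$ and $a$ has order $2$. If $\wp(a)=0$, then $\wp(\omega a)=\wp(a)$, so $(\omega\pm1)a=0$ for one of the signs, and hence $3a=0$. This proves (ii).
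\end{proof}

\section{Some Properties of a Family of Parabolas}
\label{sec:parabolas}

\begin{defi}
\label{def:q}
For $\lambda\in\CC$ with $\lambda^3\ne-1$, we define the binary quadratic form
$$
q_\lambda(x,w)=4\lambda w^2-\frac{3\,(x-\lambda^2w)^2}{\lambda^3+1}.
$$
\end{defi}

We consider the parabolas $y=q_\lambda(s,1)$ in the $(s,y)$-plane. Expanding the square gives
\begin{equation}
\label{eqn:quartic}
(\lambda^3+1)\bigl(q_\lambda(s,1)-y\bigr)=F_{s,y}(\lambda):=\lambda^4-y\lambda^3+6s\lambda^2+4\lambda-y-3s^2 .
\end{equation}
So the parabolas through $(s,y)$ are given by roots of the quartic $F_{s,y}$. In this section we parametrize these roots by an abelian surface.

\subsection{An abelian surface with four fibrations}
Let $A\subset E^4$ be the subgroup of all $u=(u_0,u_1,u_2,u_3)$ satisfying
\begin{equation}
\label{eqn:A}
u_1+\omega u_2+\omega^2u_3=0,\qquad u_0=\omega u_2-\omega^2u_1.
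\end{equation}

\begin{prop}
\label{prop:A}
We have the following:
\begin{enumerate}
\item For $i\ne j$, the projection $(u_i,u_j):A\to E^2$ is an isomorphism, and the other two coordinates are $\ZZ[\omega]$-linear combinations of $u_i$ and $u_j$.
\item The surface $A$ is preserved by the maps
$$
u\mapsto(u_0,u_2,u_3,u_1)\quad\text{and}\quad u\mapsto(u_1,-u_0,u_3,-u_2).
$$
So every even permutation of the coordinates is induced, up to signs, by an automorphism of $A$.
\end{enumerate}
\end{prop}
\begin{proof}
The first equation says $u_3=-\omega u_1-\omega^2u_2$. By substituting this and using $1+\omega+\omega^2=0$, we get
\begin{equation}
\label{eqn:A2}
u_0=\omega u_3-\omega^2u_2,\qquad u_0=\omega u_1-\omega^2u_3
\end{equation}
on $A$. Thus any three of the coordinates satisfy a linear relation whose coefficients are units of $\ZZ[\omega]$. Since $(u_1,u_2):A\to E^2$ is an isomorphism by definition, (i) follows.

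The first map in (ii) preserves the first equation of \eqref{eqn:A}, and turns the second into the first equation of \eqref{eqn:A2}. The second map turns \eqref{eqn:A} into $-u_0+\omega u_3-\omega^2u_2=0$ and $u_1=\omega u_3+\omega^2u_0$, and these are equivalent to \eqref{eqn:A2}. Finally, the two underlying permutations generate the alternating group.
\end{proof}

\subsection{The roots of the quartic}
Let $e_1,\dots,e_4$ be the elementary symmetric polynomials in $\wp(u_0),\dots,\wp(u_3)$. They are meromorphic functions on $A$.

\begin{prop}
\label{prop:identities}
On $A$ we have
$$
e_3=-4\qquad\text{and}\qquad e_1+e_4+\frac{e_2^2}{12}=0.
$$
\end{prop}
\begin{proof}
Let $G$ be either of the functions $e_3+4$ and $e_1+e_4+e_2^2/12$. It is holomorphic outside the four curves $\Gamma_j=\{u_j=0\}$, which are irreducible by (i) of Proposition \ref{prop:A}. We show that $G$ vanishes at a general point of $\Gamma_0$. Since $\wp$ is even, (ii) of Proposition \ref{prop:A} then gives the same for each $\Gamma_j$. So $G$ has no poles and is constant, and the constant is zero.

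The universal covering $\CC^2\to A$ can be written as
$$
(c,t)\mapsto(\theta c,\ c+t,\ c+\omega t,\ c+\omega^2t),
$$
and it maps the line $c=0$ onto $\Gamma_0$. Fix $t\notin\Omega$, write $P=\wp(t)$ and $P'=\wp'(t)$, and expand in $c$. By \eqref{eqn:wp} we have $\wp(c+\omega^jt)=\omega^j\wp(t+\omega^{-j}c)$. Hence the power sums of $\wp(u_1),\wp(u_2),\wp(u_3)$ are
$$
p_m=\sum_{j=0}^2\omega^{jm}\,\wp^m(t+\omega^{-j}c)=3\sum_{\substack{n\ge0\\ n\equiv m\ (\mathrm{mod}\ 3)}}\frac{(\wp^m)^{(n)}(t)}{n!}\,c^n .
$$
Since $(\wp^2)''=2(\wp')^2+12\wp^3=20\wp^3+8$, this gives
$$
p_1=3P'c+O(c^4),\qquad p_2=(30P^3+12)c^2+O(c^5),\qquad p_3=3P^3+O(c^3).
$$
By Newton's identities, the elementary symmetric polynomials in these three values are
$$
\sigma_1=3P'c+O(c^4),\qquad \sigma_2=(3P^3+12)c^2+O(c^5),\qquad \sigma_3=P^3+O(c^3).
$$
Also $\wp(u_0)=-1/(3c^2)+O(c^4)$. From $e_m=\sigma_m+\wp(u_0)\sigma_{m-1}$, where $\sigma_0=1$ and $\sigma_4=0$, we obtain
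\begin{align*}
e_1&=-\frac{1}{3c^2}+O(c), & e_2&=-\frac{P'}{c}+O(c^2),\\
e_3&=-4+O(c^3), & e_4&=-\frac{P^3}{3c^2}+O(c).
\end{align*}
As $(P')^2=4(P^3+1)$, we have $e_2^2/12=(P^3+1)/(3c^2)+O(c)$. So $G=O(c)$ in both cases, as required.
\end{proof}

Let $A^\circ\subset A$ be the open set on which all four coordinates are non-zero.

\begin{prop}
\label{prop:roots}
The map $\varphi=(e_2/6,\ e_1):A^\circ\to\CC^2$ is surjective. If $\varphi(u)=(s,y)$, then
$$
F_{s,y}(\lambda)=\prod_{j=0}^3\bigl(\lambda-\wp(u_j)\bigr).
$$
\end{prop}
\begin{proof}
By Proposition \ref{prop:identities} we have $(e_1,e_2,e_3,e_4)=(y,\,6s,\,-4,\,-y-3s^2)$, which is the stated factorization. It shows that $\varphi$ has finite fibres. It also shows that $\varphi$ is proper: if $(s,y)$ stays bounded, then so do the roots $\wp(u_j)$, and hence $u$ stays in a compact subset of $A^\circ$. Therefore the image of $\varphi$ is a closed analytic subset of $\CC^2$ of dimension two.
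\end{proof}

\subsection{Parabolas with torsion parameters}
Fix $N\ge5$ prime to $6$, and let $k=|\Lambda_N|$.

\begin{defi}
For $\xi\in\PP^1$, call $\lambda,\mu\in\Lambda_N$ equivalent at $\xi$ if $q_\lambda-q_\mu$ vanishes at $\xi$. A \emph{crossing} is a pair $(\xi,I)$, where $I\subset\Lambda_N$ is an equivalence class at $\xi$ with at least two elements. Its \emph{multiplicity} is $|I|$.
\end{defi}

\begin{prop}
\label{prop:crossings}
There are exactly $k$ crossings of multiplicity two, $k/3$ of multiplicity three and $k(k-3)/6$ of multiplicity four. There are no others.
\end{prop}
\begin{proof}
At $\xi=(1:0)$ we have $q_\lambda(1,0)=-3/(\lambda^3+1)$. By Lemma \ref{lem:torsion}, the equivalence classes there are the $k/3$ triples $\{\lambda,\omega\lambda,\omega^2\lambda\}$.

Now let $(\xi,I)$ be a crossing with $\xi=(s:1)$, and let $y$ be the common value of $q_\lambda(s,1)$ for $\lambda\in I$. By \eqref{eqn:quartic}, $I$ is the set of those roots of $F_{s,y}$ which lie in $\Lambda_N$. Using Proposition \ref{prop:roots}, choose $u\in A^\circ$ with $\varphi(u)=(s,y)$. Since $|I|\ge2$, two coordinates of $u$ lie in $E[N]$. By (i) of Proposition \ref{prop:A} all four do. Hence
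$$
I=\{\wp(u_0),\wp(u_1),\wp(u_2),\wp(u_3)\},
$$
and the multiplicity is four unless two of these values coincide.

If two of them coincide, then by (ii) of Proposition \ref{prop:A} we can assume $u_2=\pm u_1$. Put $a=u_1$. By \eqref{eqn:A},
$$
u=(\theta a,a,a,a)\qquad\text{or}\qquad u=(a,a,-a,-\theta a).
$$
In both cases $F_{s,y}=(\lambda-\wp(a))^3(\lambda-\wp(\theta a))$, and $|I|=2$ by (iii) of Lemma \ref{lem:torsion}. The triple root $\wp(a)$ determines $F_{s,y}$, and so it determines the crossing. Conversely, for every non-zero $a\in E[N]$ the point $(\theta a,a,a,a)$ lies in $A^\circ$ and gives such a crossing. So there are exactly $k$ crossings of multiplicity two.

Let $n_4$ be the number of crossings of multiplicity four. By Proposition \ref{prop:disc}, every pair of distinct elements of $\Lambda_N$ belongs to exactly two crossings. Therefore
$$
2\binom{k}{2}=k+3\cdot\frac{k}{3}+6n_4,
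$$
that is, $n_4=k(k-3)/6$.
\end{proof}

\section{Arrangements with Almost Only Quadruple Points}
\label{sec:construction}
In this section $S$ is any smooth projective surface and $L\sim 2H+M$ is an admissible divisor. We put
$$
n=L\cdot H>0,\qquad \ell=L\cdot M\ge0,
$$
so that $L^2=2n+\ell$. Note that $L$ is very ample.

\begin{thm}
\label{thm:construction}
Let $N\ge5$ be prime to $6$ and let $k=(N^2-1)/2$. There is a transversal arrangement $\cC_N$ of $k$ members of $|L|$ with
$$
t_2=nk,\qquad t_3=\frac{nk}{3},\qquad t_4=\frac{nk(k-3)}{6},\qquad t_k=\ell,
$$
and with no other singular points. Its Harbourne index is
$$
h(\cC_N)=-\frac{nk(4k-6)}{nk(k+5)+6\ell}.
$$
\end{thm}
\begin{proof}
Let $\Xi\subset\PP^1$ be the finite set of points at which there is a crossing. Choose general sections $x,w\in H^0(S,H)$. For $\xi=(\xi_0:\xi_1)\in\Xi$, let $D_\xi$ be the zero divisor of $\xi_1x-\xi_0w$. By Bertini's theorem, the $D_\xi$ are distinct smooth irreducible curves.
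If $M$ is very ample, choose a general section $W\in H^0(S,M)$. Its zero divisor $D_W$ is a smooth irreducible curve different from all the $D_\xi$. If $M=0$, put $W=1$ and $D_W=0$. In both cases the divisor
$$
D=D_W+\sum_{\xi\in\Xi}D_\xi
$$
is reduced.

Finally, choose a general section $Z\in H^0(S,L)$, and define
$$
C_\lambda=\{\,Z-W\,q_\lambda(x,w)=0\,\}\in|L|,\qquad\lambda\in\Lambda_N .
$$
For each fixed $\lambda$, the section $Z-Wq_\lambda(x,w)$ is a general element of $H^0(S,L)$. Since $\Lambda_N$ is finite, Bertini's theorem shows that every $C_\lambda$ is smooth and irreducible, avoids the singular points of $D$, and meets $D$ transversally.

Let $\lambda\ne\mu$. By Proposition \ref{prop:disc}, the form $q_\lambda-q_\mu$ has two distinct zeros $\xi,\xi'\in\Xi$. On $C_\lambda$, the equation of $C_\mu$ restricts to $W\cdot(q_\lambda-q_\mu)(x,w)$. So
\begin{equation}
\label{eqn:restriction}
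C_\mu|_{C_\lambda}=(D_W+D_\xi+D_{\xi'})|_{C_\lambda},
\end{equation}
which is a reduced divisor. Hence $\cC_N=\{C_\lambda\}$ is a transversal arrangement of $k$ distinct curves, and all its singular points are smooth points of $D$.

Every $C_\lambda$ meets $D_W$ in the same $\ell$ points, given by $Z=W=0$. These have multiplicity $k$.
Next let $p\in C_\lambda\cap D_\xi$. Since $p$ is a smooth point of $D$ and $|\Xi|\ge2$, we have $W(p)\ne0$, and $x,w$ do not both vanish at $p$. So $p\in C_\mu$ if and only if $\lambda$ and $\mu$ are equivalent at $\xi$. Therefore each crossing of multiplicity $r$ produces exactly $C_\lambda\cdot D_\xi=n$ points of multiplicity $r$, and different crossings produce different points. As $k\ge12$, the values of $t_r$ follow from Proposition \ref{prop:crossings}. They give
\begin{equation}
\label{eqn:f0f1}
f_0=\frac{nk(k+5)}{6}+\ell,\qquad f_1=\frac{nk(2k+3)}{3}+\ell k,
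\end{equation}
and the index follows from \eqref{eqn:index}.
\end{proof}

\begin{exam}
\label{ex:explicit}
Let $S=\PP^2$ with coordinates $(x:w:z)$, let $H$ be a line and let $M=0$. So $n=2$ and $\ell=0$. Take $Z=z^2+\kappa w^2$. Then $C_\lambda$ is smooth when $\kappa\ne4\lambda$, and it avoids the only singular point $(0:0:1)$ of $D$. It is transversal to the line $D_\xi$ when $q_\lambda-\kappa w^2$ does not vanish at $\xi$. This always holds for $\xi=(1:0)$, and it excludes one value of $\kappa$ for each other $\xi$. So the above proof applies for all but finitely many $\kappa$, and we obtain Theorem \ref{thm:intro-explicit}.

For instance, $N=5$ gives $12$ conics with $t_2=24$, $t_3=8$ and $t_4=36$. For $N=11$ we get $60$ conics with index $-18/5$, which is already less than $-25/7$.
\end{exam}

\section{Bogomolov-Miyaoka-Yau Type Inequality for Transversal Arrangements}
\label{sec:BMY}

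\subsection{Formulation of the inequality}
Let $L$ be a very ample divisor on $S$, and let $\cC$ be a transversal arrangement of $k$ members of $|L|$. Let $\pi:X\to S$ be the blow-up of all points of $\Sing(\cC)$, with exceptional curves $E_p$. The strict transforms $\widetilde C_i$ are smooth and pairwise disjoint. For a subset $R\subset\Sing(\cC)$, we define the simple normal crossing divisor
$$
B_R=\sum_{i=1}^k\widetilde C_i+\sum_{p\in R}E_p .
$$

\begin{prop}
\label{prop:BMY}
If some positive multiple of $K_X+B_R$ is linearly equivalent to an effective divisor, then
$$
f_1\le 4f_0+k\,(K_S\cdot L+2L^2)+3e(S)-K_S^2+\sum_{p\in R}(r_p-3).
$$
\end{prop}
\begin{proof}
We have $K_X+B_\emptyset\sim\pi^*(K_S+kL)-\sum_p(r_p-1)E_p$. By \eqref{eqn:pairs},
$$
\sum_p(r_p-1)^2=k(k-1)L^2-f_1+f_0 .
$$
Together with the adjunction formula, this gives
\begin{align*}
(K_X+B_\emptyset)^2&=K_S^2+2k\,K_S\cdot L+kL^2+f_1-f_0,\\
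e(X\setminus B_\emptyset)&=e(S)+f_0+k\,(K_S\cdot L+L^2).
\end{align*}
Adding $E_p$ to the boundary increases the first number by $(r_p-1)^2-(r_p-2)^2=2r_p-3$. It increases the second by $r_p-2$, since we remove a sphere with $r_p$ punctures. As $3(r_p-2)-(2r_p-3)=r_p-3$, the claim follows from Theorem \ref{thm:Miyaoka}.
\end{proof}

\begin{cor}
\label{cor:BMY}
Suppose that $L$ is admissible and $(S,L)\ne(\PP^2,\oO(2))$. Then
$$
f_1\le 4f_0+k\,(K_S\cdot L+2L^2)+3e(S)-K_S^2 .
$$
In particular, $f_1\le4f_0+d(2d-3)k$ for plane curves of degree $d\ge3$.
\end{cor}
\begin{proof}
For $S=\PP^2$, the divisor $K_S+L$ is nef by assumption. On any other surface, each $K_S$-negative extremal ray is spanned by a curve $\Gamma$ with $-K_S\cdot\Gamma\le2\le L\cdot\Gamma$ (see \cite[Theorems 1.24 and 1.28]{KM}). So $K_S+L$ is nef in this case too. By the basepoint-free theorem \cite[Theorem 3.3]{KM}, a positive multiple of $K_S+L$ has a non-zero section. Since
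$$
K_X+B_\emptyset\sim\pi^*(K_S+L)+\sum_{p\notin C_1}E_p+\sum_{i\ge2}\widetilde C_i,
$$
Proposition \ref{prop:BMY} applies with $R=\emptyset$.
\end{proof}

\subsection{Arrangements with few singular points}
The error term in Corollary \ref{cor:BMY} is linear in $k$. So it affects the Harbourne index in the limit only when $f_0=O(k)$. The next proposition deals with that case.

\begin{prop}
\label{prop:few}
Fix $S$ and a very ample divisor $L$. Along any sequence of transversal arrangements in $|L|$ with $k\to\infty$ and $f_1=O(k)$, we have $\liminf h(\cC)\ge-2$.
\end{prop}
\begin{proof}
We start with an observation. If $C,C',C''\in\cC$ satisfy $C\cap C'=C\cap C''$, then the three curves lie in a pencil. Indeed, the equations of $C'$ and $C''$ have the same divisor on $C$. So a non-trivial linear combination of them vanishes on $C$, and it is a multiple of the equation of $C$.

Suppose $f_1\le bk$ for a constant $b$. Then some $C\in\cC$ contains at most $b$ singular points. Hence at least $(k-1)/2^b$ of the other curves cut out the same subset of $C$. By the observation, there is a pencil which contains $m\ge(k-1)/2^b$ curves of $\cC$. Its base locus consists of $L^2$ points. Let $j=k-m$ be the number of curves of $\cC$ outside the pencil. If $j=0$, then $f_1=kL^2$ and $h(\cC)=0$. So we can assume $j\ge1$.

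By the observation again, a curve of $\cC$ outside the pencil meets each of the $m$ members somewhere off the base locus. So it contains at least $m$ singular points. It follows that $f_0\ge m\to\infty$ and that $j\le f_1/m=O(1)$.

The base points contribute at most $kL^2$ to $f_1$. Any other singular point lies on at most one member of the pencil. So it is a double point, unless it lies on two of the $j$ remaining curves. There are $O(1)$ points of the latter kind, and each has multiplicity at most $j+1$. Therefore $f_1\le kL^2+2f_0+O(1)$, and the claim follows from \eqref{eqn:index}.
\end{proof}

\subsection{The limit of the least Harbourne index}

\begin{thm}
\label{thm:limit}
If $L$ is admissible, then $\lim_{k\to\infty}h_k(S,L)=-4$.
\end{thm}
\begin{proof}
Given $k$, let $N\ge5$ be the least integer prime to $6$ with $(N^2-1)/2\ge k$. We obtain an arrangement of $k$ curves by deleting $O(\sqrt k)$ curves from $\cC_N$. Each curve contains $O(k)$ singular points, so the deletion changes $f_0$ and $f_1$ by $O(k^{3/2})$. By \eqref{eqn:f0f1}, the resulting arrangement has
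$$
f_0=\frac{nk^2}{6}+O(k^{3/2}),\qquad f_1=\frac{2nk^2}{3}+O(k^{3/2}).
$$
Hence $\limsup h_k(S,L)\le-4$.

For conics, the opposite inequality is Proposition \ref{prop:conics} below, whose proof does not use the present theorem. So let $(S,L)\ne(\PP^2,\oO(2))$. Suppose that for some $\varepsilon>0$ there is a sequence of arrangements with $k\to\infty$ and $h(\cC)\le-4-\varepsilon$. By \eqref{eqn:index} and Corollary \ref{cor:BMY},
$$
(4+\varepsilon)f_0\le f_1\le 4f_0+O(k).
$$
So $f_0=O(k)$ and $f_1=O(k)$. This contradicts Proposition \ref{prop:few}.
\end{proof}

\section{Optimal Inequality for Arrangements of Conics}
\label{sec:conics}
For conics the divisor $K_S+L$ has negative degree, so the proof of Corollary \ref{cor:BMY} does not apply. We add at most two exceptional curves to the boundary, and treat directly the arrangements for which this is not enough.

\begin{prop}
\label{prop:conics}
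Every transversal arrangement $\cC$ of $k$ conics satisfies $f_1<4f_0+4k$. That is, $h(\cC)>-4$.
\end{prop}
\begin{proof}
We distinguish three cases.

\smallskip
\noindent\emph{(i) Some three conics of $\cC$ have at most two common points.}
Let these be $C_1,C_2,C_3$, and let $R=C_1\cap C_2\cap C_3$. For $p\in\Sing(\cC)$, let $m_p$ be the number of these three conics passing through $p$. Since $2K_{\PP^2}+C_1+C_2+C_3\sim0$, we have
$$
2(K_X+B_R)\sim\sum_{i\le3}\widetilde C_i+2\sum_{i>3}\widetilde C_i+\sum_{p\notin R}(2-m_p)E_p+\sum_{p\in R}E_p .
$$
This divisor is effective, as $m_p\le2$ for $p\notin R$. By Proposition \ref{prop:BMY},
$$
f_1\le4f_0+2k+\sum_{p\in R}(r_p-3)\le 4f_0+4k-6 .
$$

\smallskip
\noindent\emph{(ii) There are three points lying on all the conics of $\cC$.}
These points are not collinear, and each conic meets the triangle which they span only at its vertices. The quadratic Cremona transformation centred at the three points is an isomorphism off this triangle, and it maps the conics to $k$ distinct lines. Any two of these lines meet at the image of the fourth common point of the two conics. So the remaining points of $\Sing(\cC)$ correspond bijectively to the singular points of the line arrangement, with the same multiplicities. By Theorem \ref{thm:lines},
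$$
f_1-3k\le4(f_0-3)+k,
$$
which gives the required inequality.

\smallskip
\noindent\emph{(iii) Neither (i) nor (ii) holds.}
Fix $C\in\cC$. The sets $C\cap C'$, for $C'\ne C$, have four elements each. Since (i) fails, any two of them share at least three elements. Since (ii) fails, no three points lie in all of them. By Proposition \ref{prop:sets}, their union has exactly five elements. So every conic of $\cC$ contains exactly five singular points, and $f_1=5k$.

Any two of these $k$ five-element sets share exactly four elements, and no four points lie in all of them. By Proposition \ref{prop:sets} again, they are distinct subsets of a six-element set. Hence $k\le6$ and $f_0=6$. So $f_1-4k=k<4f_0$.
\end{proof}

\begin{thm}
\label{thm:conics}
Every transversal arrangement of conics has Harbourne index greater than $-4$, and $h(\PP^2;2)=-4$.
\end{thm}
\begin{proof}
The first statement is Proposition \ref{prop:conics}. The arrangements of Example \ref{ex:explicit} have index $-(4k-6)/(k+5)$, which tends to $-4$ as $N\to\infty$.
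\end{proof}

\begin{cor}
\label{cor:slopes}
Fix $d\ge2$. Every transversal arrangement of plane curves of degree $d$ has $\oc_1^2/\oc_2<8/3$. Every number in $[2,8/3]$ is the limit of the slopes of a sequence of such arrangements with $k\to\infty$.
\end{cor}
\begin{proof}
By \eqref{eqn:chern},
$$
8\oc_2-3\oc_1^2=4f_0-f_1+d(5d-6)k-3 .
$$
For $d\ge3$ this is at least $3d(d-1)k-3$ by Corollary \ref{cor:BMY}. For $d=2$ it exceeds $4k-3$ by Proposition \ref{prop:conics}. So it is positive in both cases.

For a real number $\tau\ge0$, add $\lfloor\tau k\rfloor$ general curves of degree $d$ to $\cC_N$. This creates only double points, and their number is $\nu k^2+O(k)$ with $\nu=d^2(\tau+\tau^2/2)$. By \eqref{eqn:f0f1} with $n=d$, as $N\to\infty$ the ratio $f_1/f_0$ tends to
$$
\rho=\frac{4d+12\nu}{d+6\nu}.
$$
This takes every value in $(2,4]$ as $\tau$ varies. Arrangements of general curves give $\rho=2$. In all these sequences $f_0$ grows quadratically in the number of curves. So, by \eqref{eqn:chern}, the slopes tend to $(3\rho-4)/(\rho-1)$, which takes every value in $[2,8/3]$.
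\end{proof}

\appendix
\section{}

\begin{prop}
\label{prop:disc}
Let $\lambda\ne\mu$ be complex numbers with $\lambda^3\ne-1$ and $\mu^3\ne-1$. Then the form $q_\lambda-q_\mu$ has exactly two distinct zeros on $\PP^1$.
\end{prop}
\begin{proof}
Put $\alpha=3/(\lambda^3+1)$ and $\beta=3/(\mu^3+1)$, so that $\beta-\alpha=\alpha\beta(\lambda^3-\mu^3)/3$. We have
$$
q_\lambda-q_\mu=(\beta-\alpha)x^2-2(\beta\mu^2-\alpha\lambda^2)xw+\bigl(\beta\mu^4-\alpha\lambda^4+4(\lambda-\mu)\bigr)w^2 .
$$
One quarter of its discriminant is
\begin{align*}
\alpha\beta(\lambda^2-\mu^2)^2-4(\beta-\alpha)(\lambda-\mu)
&=\alpha\beta(\lambda-\mu)^2\Bigl((\lambda+\mu)^2-\frac43(\lambda^2+\lambda\mu+\mu^2)\Bigr)\\
&=-\frac{\alpha\beta}{3}(\lambda-\mu)^4,
\end{align*}
which is non-zero.
\end{proof}

\begin{prop}
\label{prop:sets}
Consider a family of $m$-element sets, any two of which share at least $m-1$ elements. Then either all the sets contain a common $(m-1)$-element subset, or their union has exactly $m+1$ elements.
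\end{prop}
\begin{proof}
We can assume that the family has two distinct members $T\cup\{a\}$ and $T\cup\{b\}$, where $|T|=m-1$. Put $U=T\cup\{a,b\}$. A member which does not contain $T$ must contain $a$, $b$ and all but one element of $T$. So it has the form $U\setminus\{t\}$ with $t\in T$. If there is no such member, the first alternative holds. If there is one, then a set $T\cup\{c\}$ with $c\notin U$ shares only $m-2$ elements with it, and so is not a member. In that case the union of the family is $U$.
\end{proof}

\end{document}
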